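\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Ill-posedness for Maxwell-Dirac at charge]{Ill-posedness for the Maxwell-Dirac equations at and below the charge regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Maxwell-Dirac equations in three space dimensions are known to be locally well posed for a spinor in $H^s$ and an electromagnetic field in $H^{s-1/2}$ when $s>0$, and ill posed when $s<0$. We prove ill-posedness in the remaining case $s=0$, which is both the charge class and the scaling-critical regularity. For generic data satisfying the constraints, there is no local solution of this regularity, near any point, which is a limit of smooth solutions. We also prove norm inflation for the magnetic field, and we show that the spinor does not depend uniformly continuously on its $L^2$ data, whatever spaces are used for the potentials. Below the charge, we extend the non-existence theorem of Selberg and Tesfahun from particular examples to every datum outside $L^2_{\mathrm{loc}}$, in every dimension.
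\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Maxwell-Dirac system on $\R^{1+d}$,
\begin{subequations}\label{MD}
\begin{align}
  \label{MDa}
  (-i\alpha^\mu \partial_\mu + M\beta) \psi &= A_\mu \alpha^\mu \psi,
  \\
  \label{MDb}
  \square A_\mu &= - \psi^* \alpha_\mu \psi,
\end{align}
\end{subequations}
with Cauchy data
\begin{equation}\label{Data}
  \psi(0,\cdot) = \psi_0, \qquad A_\mu(0,\cdot) = a_\mu, \qquad \partial_t A_\mu(0,\cdot) = b_\mu.
\end{equation}
The spinor $\psi$ is a complex column vector, the potential $A=(A_0,\bA)$ is real, and the mass $M \in \R$ is arbitrary. Indices are lowered with the metric $\mathrm{diag}(1,-1,\dots,-1)$, and $\square = \partial_t^2-\Delta$. We have $\alpha^0=I$, while $\alpha^1,\dots,\alpha^d,\beta$ are pairwise anticommuting hermitian matrices with square $I$. In covariant notation, $\alpha^\mu=\gamma^0\gamma^\mu$ and $\beta=\gamma^0$. Our main interest is the physical case $d=3$, where $\psi$ takes values in $\C^4$.

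Three properties of the system frame the discussion. The first is gauge invariance. The equations \eqref{MD} are written in the Lorenz gauge $\partial_t A_0 = \nabla\cdot\bA$, and for $d=3$ the gauge invariant fields are
\[
  \bE = \nabla A_0 - \partial_t \bA, \qquad \bB = \nabla \times \bA .
\]
Their initial values are subject to the constraints
\begin{equation}\label{Constraints}
  \nabla \cdot \bE_0 = \abs{\psi_0}^2, \qquad \nabla \cdot \bB_0 = 0.
\end{equation}
Following \cite{DFS}, we associate to such a triple $(\psi_0,\bE_0,\bB_0)$ the potential data
\begin{equation}\label{PotentialData}
  a_0=b_0=0, \qquad \mathbf a = (-\Delta)^{-1} \nabla \times \bB_0, \qquad \mathbf b = -\bE_0 .
\end{equation}
A smooth solution of \eqref{MD} with these data satisfies the Lorenz condition and Maxwell's equations.

The second property is the conservation of charge. If $\rho = \abs{\psi}^2$ and $\bJ = (\psi^*\alpha^j\psi)_{j=1}^d$, then
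\begin{equation}\label{Charge}
  \partial_t \rho + \nabla \cdot \bJ = 0, \qquad \abs{\bJ} \le \rho,
\end{equation}
which singles out $L^2$, the \emph{charge class}, as the natural space for $\psi$.

The third is the scaling $\psi \to \lambda^{3/2}\psi(\lambda t,\lambda x)$, $A \to \lambda A(\lambda t,\lambda x)$ of the massless system. It makes $s=(d-3)/2$ the critical Sobolev index for the spinor, so the charge class is critical exactly when $d=3$.

Let us review what is known. In one dimension, Chadam \cite{Chadam} obtained global solutions with $\psi_0 \in H^1$, and Okamoto \cite{Okamoto} proved local well-posedness with $\psi_0 \in H^s$, $s>0$. Global solutions in the charge class were constructed in, among other works, \cite{Huh,YouZhang}. Selberg and Tesfahun \cite{ST1} proved global well-posedness in that class. They also exhibited a datum, lying in $H^s$ for $s<0$ and in $L^p$ for $1 \le p<2$, which has no local solution obtainable as a limit of charge solutions. In \cite{ST2} they constructed such a datum for $d=2,3$ as well. For $d=2$ this matches the global charge class theory of D'Ancona and Selberg \cite{DS}. For $d \ge 4$, Gavrus and Oh \cite{GO} proved that the massless system is globally well posed for data which are small in the critical Sobolev norm.

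In three dimensions, D'Ancona, Foschi and Selberg \cite{DFS} proved local well-posedness for data satisfying \eqref{Constraints} and
\begin{equation}\label{Sobolev}
  (\psi_0,\bE_0,\bB_0) \in H^s \times H^{s-1/2} \times H^{s-1/2}, \qquad s>0,
\end{equation}
and they asked whether well-posedness holds in some scale invariant space. Local well-posedness in the three-dimensional charge class is recorded as an open question in \cite{ST2}. We show that, in contrast to the case $d \ge 4$, the critical endpoint $s=0$ of \eqref{Sobolev} is ill posed, even for small data.

\begin{definition}
Let $X_0$ be the set of triples $U=(\psi_0,\bE_0,\bB_0)$ in $L^2(\R^3) \times H^{-1/2}(\R^3) \times H^{-1/2}(\R^3)$ which satisfy \eqref{Constraints}. This set is closed, hence a complete metric space.
\end{definition}

The inhomogeneous norm is needed here. Since $\abs{\widehat{\bE}_0(\xi)} \ge \abs{\widehat\rho(0,\xi)}/\abs{\xi}$, requiring $\bE_0 \in \dot H^{-1/2}$ would force $\psi_0=0$.

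For an open ball $D$ with centre $x_0$ and radius $R$, we write
\[
  K(D) = \{ (t,x) \colon t \ge 0, \ t + \abs{x-x_0} \le R \}.
\]
A smooth solution in $K(D)$ is said to \emph{have datum} $U \in X_0 \cap C^\infty$ if its Cauchy data agree on $D$ with $\psi_0$ and \eqref{PotentialData}. As in \cite{ST1,ST2}, we ask of a rough solution only that it be a distributional limit of regular ones.

\begin{definition}
A \emph{limit solution over $D$} with datum $U \in X_0$ is a limit $(\psi,\bE,\bB)$, in the sense of distributions on the interior of $K(D)$, of some sequence of smooth solutions in $K(D)$ whose data $U_n \in X_0 \cap C^\infty$ converge to $U$ in $X_0$.
\end{definition}

\begin{theorem}\label{Thm1}
The Maxwell-Dirac system in three space dimensions is ill posed in $X_0$. More precisely, there is a dense $G_\delta$ set $\mathcal G \subset X_0$ with the following property. If $U \in \mathcal G$ and $D$ is any ball, then there is no limit solution over $D$ with datum $U$ whose magnetic field is the restriction of an element of $L^1(\R;H^{-1/2}(\R^3))$.
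\end{theorem}

The breakdown can be seen already among smooth solutions. It is not cured by passing to the Besov spaces $B^r_{2,q}$, nor by assuming more regularity of the fields.

\begin{theorem}\label{Thm2}
Let $d=3$, $r \ge -1/2$, $1 \le q \le \infty$ and $T,\varepsilon>0$. There is a datum $(\psi_0,\bE_0,0) \in X_0 \cap C^\infty$ whose solution is smooth on $[0,T] \times \R^3$ and satisfies
\[
  \norm{\psi_0}_{B^0_{2,1}} + \norm{\bE_0}_{B^r_{2,q}} < \varepsilon,
  \qquad
  \norm{\bB(T)}_{B^r_{2,q}} > 1/\varepsilon .
\]
\end{theorem}

One might hope to avoid the problem by measuring the fields in a weaker norm. The next result shows that the spinor itself is unstable.

\begin{theorem}\label{Thm3}
Let $d=3$ and $T,\varepsilon>0$. There are data $U_n,U_n' \in X_0 \cap C^\infty$ of norm less than $\varepsilon$, with smooth solutions on $[0,T] \times \R^3$, such that
\[
  \norm{U_n-U_n'}_{X_0} \to 0, \qquad \liminf_{n \to \infty} \norm{\psi_n(T)-\psi_n'(T)}_{L^2} > 0 .
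\]
The same conclusion holds if \eqref{PotentialData} is replaced by $a_\mu=b_\mu=0$.
\end{theorem}

\begin{remark}
By Theorems \ref{Thm2} and \ref{Thm3}, there is no $r \in \R$ for which the solution map is uniformly continuous near the origin in $L^2 \times H^r \times H^r$. For the unconstrained problem \eqref{MD}, \eqref{Data}, uniform continuity fails near the origin in $L^2 \times D_0 \times D_1$, for every choice of spaces $D_0,D_1$ for the potential data. We do not exclude a merely continuous solution map when the fields are measured in a norm weaker than the critical ones in Theorem \ref{Thm2}.
\end{remark}

Finally we return to the range below the charge, where non-existence turns out to hold for all data.

\begin{theorem}\label{Thm4}
Let $d \ge 1$, let $D \subset \R^d$ be a ball, and let $\psi_0 \in \mathcal D'(D) \setminus L^2_{\mathrm{loc}}(D)$. Let $(\psi_n,A_n)$ be any smooth solutions of \eqref{MD} in $K(D)$ with $\psi_n(0,\cdot) \to \psi_0$ in $\mathcal D'(D)$, the data for $A_n$ being arbitrary. Then $A_{0,n}$ has no distributional limit in the interior of $K(D)$. If the solutions satisfy the Gauss law $\nabla \cdot \bE_n = \abs{\psi_n}^2$, then $\bE_n$ has no such limit either.
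\end{theorem}

\begin{remark}
For $d=1$, it is proved in \cite[Theorem 1]{ST1} that data with $\psi_0 \in L^2$, $a_\mu \in L^\infty$ and $a_\mu',b_\mu \in L^1$ generate global solutions, which are limits of smooth solutions in these norms, locally uniformly in time. Theorem \ref{Thm4} remains true for sequences of such charge solutions. For these $a_\mu,b_\mu$, therefore, a limit of charge solutions with spinor datum $\psi_0$ exists near a point if and only if $\psi_0$ is square integrable near that point. The non-existence results \cite[Theorem 2]{ST1} and \cite[Theorem 1]{ST2} are special cases of Theorem \ref{Thm4}.
\end{remark}

The proofs at the charge regularity exploit the fact that a spinor can be given arbitrarily high frequency at no cost in $X_0$. In the high-frequency limit its charge moves along straight light rays, and the field can be computed explicitly. We justify this limit by geometric optics in the Wiener algebra, a method of Joly, M\'etivier and Rauch \cite{JMR} which Carles, Dumas and Sparber \cite{CDS} used to prove norm inflation for Schr\"odinger equations. See also \cite{SM} for a semiclassical WKB analysis of Maxwell-Dirac. A unit charge of diameter $1/N$ has a Coulomb field of size $\sqrt{\log N}$ in $H^{-1/2}$, but when it moves at the speed of light it generates a magnetic field of size at least $c\log N$. This is a classical form of the double logarithm of Sudakov \cite{Sudakov}. Theorem \ref{Thm3} is a phase decoherence argument in the spirit of \cite{KPV}, driven by the logarithmic Coulomb phase familiar from modified scattering \cite{HIS}.

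To treat \emph{all} approximating sequences in Theorem \ref{Thm1}, we also need a stability estimate in which one of the two solutions is controlled by its charge alone. We obtain it by combining Kirchhoff's formula with a flux bound on light cones, as Eardley and Moncrief \cite{EM} did with the energy flux for Yang-Mills. The cancellation which makes this work is a physical space counterpart of the null structure found in \cite{DFS}.

The stability estimate is proved in Section \ref{StabilitySection}, and the high-frequency solutions are constructed in Section \ref{BeamSection}. Theorems \ref{Thm1}--\ref{Thm3} are proved in Section \ref{AtSection}, and Theorem \ref{Thm4} in Section \ref{BelowSection}. Until that last section, $d=3$.

\section{Stability of smooth solutions in the charge class}\label{StabilitySection}

Fix a ball $D$ with centre $x_0$ and radius $R$. Write $K=K(D)$, $K_t = K \cap ([0,t]\times\R^3)$ and $D_t = \{ x \colon \abs{x-x_0} < R-t\}$.

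\begin{proposition}\label{Stability}
Let $(\psi,A)$ and $(\psi',A')$ be smooth solutions of \eqref{MD} in $K$, with
\[
  \norm{\psi(0)}_{L^2(D)}^2 + \norm{\psi'(0)}_{L^2(D)}^2 \le Q, \qquad \norm{\psi'}_{L^\infty(K)} \le L .
\]
Let $h$ solve $\square h=0$ with the same Cauchy data as $A-A'$. Then
\begin{multline*}
  \sup_{0 \le t < R} \norm{(\psi-\psi')(t)}_{L^2(D_t)} + \norm{A-A'}_{L^1(K)}
  \\
  \le C \left( \norm{(\psi-\psi')(0)}_{L^2(D)} + \norm{h}_{L^2(K)} \right),
\end{multline*}
where $C$ depends only on $R$, $Q$ and $L$.
\end{proposition}

\subsection{Preliminaries}

For $z \in \R^3 \setminus \{0\}$ set
\[
  \ell(z) = (\abs{z},z), \qquad \omega = \frac{z}{\abs{z}}, \qquad \Pi_z = \frac12 (I - \omega \cdot \alpha),
\]
where $\omega\cdot\alpha=\sum_{j=1}^3 \omega^j\alpha^j$. Then $\Pi_z$ is an orthogonal projection on $\C^4$.

\subsubsection{The wave equation}

The solution of $\square u = F$ with zero data is given by Kirchhoff's formula
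\begin{equation}\label{Kirchhoff}
  \square^{-1}F(t,x) = \frac{1}{4\pi} \int_{\abs{z}<t} F\bigl((t,x)-\ell(z)\bigr) \frac{dz}{\abs{z}} .
\end{equation}
By Minkowski's inequality,
\begin{equation}\label{WaveEstimate}
  \norm{\square^{-1}F}_{L^p(K_t)} \le R^2 \norm{F}_{L^p(K_t)} \qquad (p=1,2).
\end{equation}

\subsubsection{Flux of charge through light cones}

We claim that for a smooth solution in $K$, any point $p \in K$ and either sign,
\begin{equation}\label{Flux}
  \int_{\{z \colon p \pm \ell(z) \in K\}} \abs{\Pi_z \psi(p \pm \ell(z))}^2 \, dz \le \frac12 \norm{\psi(0)}_{L^2(D)}^2 .
\end{equation}
Let $\tau \ge 0$ be a Lipschitz function on $\overline D$ with $\abs{\nabla\tau} \le 1$ and $\tau=0$ on $\partial D$. Its graph lies in $K$. Integrating \eqref{Charge} over the region below the graph gives
\[
  \int_D (\rho - \nabla\tau \cdot \bJ)(\tau(y),y) \, dy = \int_D \rho(0,y) \, dy,
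\]
and the integrand on the left is non-negative. If $p=(t,x)$, take $\tau(y) = \max(t-\abs{y-x},0)$ for the minus sign, and $\tau(y) = \min(t+\abs{y-x},R-\abs{y-x_0})$ for the plus sign. For almost every $z$ in \eqref{Flux}, the point $y=x\pm z$ satisfies $(\tau(y),y)=p\pm\ell(z)$ and $\nabla\tau(y)=\omega$. Since $\rho-\omega\cdot\bJ = 2\abs{\Pi_z\psi}^2$, the claim follows.

\subsubsection{A null form bound}

For $u,v \in \C^4$ and $z \neq 0$,
\begin{equation}\label{Null}
  \abs{(u^*\alpha_\mu u)\alpha^\mu v} \le 8 \abs{u} \bigl( \abs{\Pi_z u}\abs{v} + \abs{u}\abs{\Pi_z v} \bigr).
\end{equation}
To see this, put $w = u-\Pi_z u$, so that $(\omega\cdot\alpha)w=w$. From $\alpha^j(\omega\cdot\alpha)+(\omega\cdot\alpha)\alpha^j=2\omega^j I$ we get $w^*\alpha^j w = \omega^j\abs{w}^2$, hence
\[
  (w^*\alpha_\mu w)\alpha^\mu = \abs{w}^2(I-\omega\cdot\alpha) = 2\abs{w}^2\Pi_z .
\]
Moreover, $\abs{u^*\alpha_\mu u - w^*\alpha_\mu w} \le 2\abs{u}\abs{\Pi_z u}$ for each of the four values of $\mu$. This proves \eqref{Null}.

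\subsection{Proof of Proposition \ref{Stability}}

Set $\varphi=\psi-\psi'$, $y(t)=\norm{\varphi(t)}_{L^2(D_t)}^2$ and $Y(t)=\int_0^t y(s)\,ds$. The difference satisfies
\[
  (-i\alpha^\mu\partial_\mu + M\beta - A_\mu\alpha^\mu)\varphi = (A_\mu-A_\mu')\alpha^\mu\psi' .
\]
The matrices $M\beta$ and $A_\mu\alpha^\mu$ are hermitian, so
\[
  \partial_\mu(\varphi^*\alpha^\mu\varphi) = 2\re\bigl(i\varphi^*(A_\mu-A'_\mu)\alpha^\mu\psi'\bigr).
\]
We integrate over $K_t$ and drop the non-negative lateral flux, obtaining
\begin{equation}\label{Energy}
  y(t) \le y(0) + 2L \int_{K_t} \abs{(A_\mu-A_\mu')\alpha^\mu\varphi} .
\end{equation}
By \eqref{MDb},
\begin{equation}\label{Split}
  A_\mu-A_\mu' = h_\mu - \square^{-1}\bigl(2\re (\varphi^*\alpha_\mu\psi')\bigr) - \square^{-1}(\varphi^*\alpha_\mu\varphi).
\end{equation}
By Cauchy-Schwarz and \eqref{WaveEstimate}, the first two terms contribute at most $C\norm{h}_{L^2(K)}Y(t)^{1/2} + CY(t)$ to \eqref{Energy}.

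For the third term, let $\Omega$ be the set of pairs $(p,z)$ such that $p$ and $p+\ell(z)$ both lie in $K_t$. Abbreviate $u=\varphi(p)$ and $v=\varphi(p+\ell(z))$. Then \eqref{Kirchhoff}, \eqref{Null} and Cauchy-Schwarz give
\begin{multline*}
  \int_{K_t} \abs{\square^{-1}(\varphi^*\alpha_\mu\varphi)\,\alpha^\mu\varphi}
  \le \frac{1}{4\pi}\iint_\Omega \frac{\abs{(u^*\alpha_\mu u)\alpha^\mu v}}{\abs{z}} \, dz \, dp
  \\
  \le C \left( \iint_\Omega \frac{\abs{u}^2}{\abs{z}^2} \, dz \, dp \right)^{1/2}
  \left( \iint_\Omega \bigl( \abs{\Pi_z u}^2\abs{v}^2 + \abs{u}^2\abs{\Pi_z v}^2 \bigr) \, dz \, dp \right)^{1/2}.
\end{multline*}
The first integral in the last line is at most $4\pi R\,Y(t)$. Applying \eqref{Flux} to $\psi$ and $\psi'$ separately, we see that it holds for $\varphi$ with right side $Q$. In the term $\abs{\Pi_z u}^2\abs{v}^2$ we fix the point $p+\ell(z)$ and use \eqref{Flux} with the minus sign. In the term $\abs{u}^2\abs{\Pi_z v}^2$ we fix $p$ and use the plus sign. Thus the second integral is at most $2Q\,Y(t)$.

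Altogether,
\[
  y(t) \le y(0) + \norm{h}_{L^2(K)}^2 + C\int_0^t y(s) \, ds,
\]
and Gr\"onwall's inequality gives the estimate for $\varphi$. The estimate for $A-A'$ then follows from \eqref{Split} and \eqref{WaveEstimate} with $p=1$, because $y(t) \le 2Q$ by \eqref{Charge}. \qed

\section{High-frequency beams}\label{BeamSection}

We write $e=(0,0,1)$, $x=(x',x_3)$, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $H^\infty=\bigcap_s H^s$. After a constant unitary change of basis in $\C^4$, we may assume that
\[
  \alpha^j = \begin{pmatrix} \sigma^j & 0 \\ 0 & -\sigma^j \end{pmatrix},
  \qquad
  \beta = \begin{pmatrix} 0 & I \\ I & 0 \end{pmatrix},
\]
with $\sigma^j$ the Pauli matrices. The vectors $\zeta_+=(1,0,0,0)^\intercal$ and $\zeta_-=(0,0,1,0)^\intercal$ satisfy
\begin{equation}\label{Zeta}
  \alpha^3\zeta_\pm = \pm\zeta_\pm, \qquad
  \zeta_\pm^*\alpha^1\zeta_\pm = \zeta_\pm^*\alpha^2\zeta_\pm = 0, \qquad
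  \zeta_+^*\alpha^\mu\zeta_- = 0 .
\end{equation}

\subsection{The high-frequency limit}

Fix real functions $f_\pm \in C_c^\infty(\R^3)$ and $a_\mu,b_\mu \in H^\infty$. For $\lambda \ge 1$ consider the spinor datum
\begin{equation}\label{BeamData}
  \psi_0^\lambda = e^{i\lambda x_3} f_+\zeta_+ + e^{-i\lambda x_3} f_-\zeta_- .
\end{equation}
Let $h_\mu$ be the free wave with data $(a_\mu,b_\mu)$, and define
\begin{equation}\label{LimitPotential}
\begin{gathered}
  V_\pm = \square^{-1}\bigl[ f_\pm(x \mp te)^2 \bigr],
  \\
  (\mathcal A_0,\mathcal A_1,\mathcal A_2,\mathcal A_3) = (h_0-V_+-V_-,\ h_1,\ h_2,\ h_3+V_+-V_-).
\end{gathered}
\end{equation}
Let $u_\pm$ solve $(\partial_t \pm \partial_3)u_\pm = i(\mathcal A_0 \pm \mathcal A_3)u_\pm$ with $u_\pm(0)=f_\pm$. As in Huh's solution \cite{Huh} of the massless one-dimensional system, this can be integrated:
\begin{equation}\label{Amplitude}
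  u_\pm(t,x \pm te) = f_\pm(x) \exp\left( i\int_0^t (h_0 \pm h_3 - 2V_\mp)(s,x\pm se) \, ds \right).
\end{equation}
Neither $\mathcal A$ nor $u_\pm$ depends on $\lambda$. Put $\theta_\pm = \pm x_3-t$ and $\Psi^\lambda = \sum_\pm e^{i\lambda\theta_\pm}u_\pm\zeta_\pm$.

\begin{proposition}\label{WKB}
Let $T>0$. For all sufficiently large $\lambda$, the system \eqref{MD} with data $(\psi_0^\lambda,a_\mu,b_\mu)$ has a smooth solution $(\psi^\lambda,A^\lambda)$ on $[0,T]\times\R^3$, and
\[
  \sup_{0 \le t \le T} \left( \norm{\psi^\lambda(t)-\Psi^\lambda(t)}_{L^2} + \norm{A^\lambda(t)-\mathcal A(t)}_{L^2} \right) = O(1/\lambda) \qquad \text{as $\lambda\to\infty$}.
\]
\end{proposition}

\begin{proof}
Let $Z$ be the space with norm $\norm{f}_Z=\norm{\widehat f}_{L^1}+\norm{\widehat f}_{L^2}$, and write $C_TZ=C([0,T];Z)$. By Young's inequality $Z$ is an algebra, and $H^2 \subset Z \subset L^2\cap L^\infty$. Multiplication by $e^{i\lambda\theta_\pm}$ is an isometry of $Z$. So is the free Dirac propagator $S(t)$, whose symbol is unitary. Also,
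\[
  \norm{\square^{-1}F(t)}_Z \le \int_0^t (t-s)\norm{F(s)}_Z\,ds.
\]
Define
\[
  \mathfrak A_\mu[\psi] = h_\mu - \square^{-1}(\psi^*\alpha_\mu\psi), \qquad
  \mathcal N(\psi) = \mathfrak A_\mu[\psi]\alpha^\mu\psi, \qquad
  \mathcal L = -i\alpha^\mu\partial_\mu+M\beta .
\]
We must solve $\mathcal L\psi=\mathcal N(\psi)$. On each bounded subset of $C_TZ$ there is a constant $C_1$ such that
\begin{equation}\label{Lipschitz}
  \norm{(\mathfrak A[\psi]-\mathfrak A[\psi'])(t)}_Z + \norm{(\mathcal N(\psi)-\mathcal N(\psi'))(t)}_Z \le C_1 \sup_{0\le s \le t}\norm{(\psi-\psi')(s)}_Z .
\end{equation}

By \eqref{Zeta}, $\mathfrak A[\Psi^\lambda]=\mathcal A$ exactly. Set $\mathcal P=\mathcal L-\mathcal A_\mu\alpha^\mu$, and note that
\begin{equation}\label{Conjugation}
  \mathcal P(e^{i\lambda\theta_\pm}w) = e^{i\lambda\theta_\pm}\bigl( \lambda(\pm\alpha^3-I)w + \mathcal Pw \bigr).
\end{equation}
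Together with the transport equations for $u_\pm$, this gives
\[
  \mathcal P\Psi^\lambda = \sum_\pm e^{i\lambda\theta_\pm}F_\pm,
  \qquad
  F_\pm = \Bigl( M\beta + \sum_{j=1}^2 \alpha^j(-i\partial_j-\mathcal A_j) \Bigr) u_\pm\zeta_\pm .
\]
The $F_\pm$ are smooth, compactly supported in $[0,T]\times\R^3$, and independent of $\lambda$. Since $\beta,\alpha^1,\alpha^2$ anticommute with $\alpha^3$, we have $\pm\alpha^3F_\pm=-F_\pm$. Therefore, by \eqref{Conjugation}, the corrected function
\[
  \widetilde\Psi = \Psi^\lambda + \frac{1}{2\lambda}\sum_\pm e^{i\lambda\theta_\pm}F_\pm
  \quad\text{satisfies}\quad
  \mathcal P\widetilde\Psi = \frac{1}{2\lambda}\sum_\pm e^{i\lambda\theta_\pm}\mathcal PF_\pm .
\]
Thus $\widetilde\Psi$ is bounded in $C_TZ$ uniformly in $\lambda$. Using \eqref{Lipschitz}, we see that both $\widetilde\Psi-\Psi^\lambda$ and $\mathcal L\widetilde\Psi-\mathcal N(\widetilde\Psi)$ are $O(1/\lambda)$ in $C_TZ$.

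It follows that the map
\[
  \Phi(\psi)(t)=S(t)\psi_0^\lambda+i\int_0^t S(t-s)\mathcal N(\psi)(s)\,ds
\]
satisfies $\Phi(\widetilde\Psi)-\widetilde\Psi=O(1/\lambda)$ in $C_TZ$. Choose $C_1$, independent of $\lambda$, so that \eqref{Lipschitz} holds within distance one of $\widetilde\Psi$. In the norm $\sup_t e^{-2C_1t}\norm{\cdot}_Z$, the map $\Phi$ then has Lipschitz constant $1/2$ on the closed ball of radius $e^{-2C_1T}$ about $\widetilde\Psi$. For large $\lambda$ it maps this ball into itself. Its fixed point $\psi^\lambda$ and the potential $A^\lambda=\mathfrak A[\psi^\lambda]$ obey the stated bounds, even in $Z$.

It remains to check smoothness. The data lie in $H^\infty$, so by the standard theory of semilinear hyperbolic systems there is a local $H^\infty$ solution, which continues as long as $(\psi,A)$ stays bounded. By \eqref{Lipschitz} and Gr\"onwall's inequality it coincides with $(\psi^\lambda,A^\lambda)$. The latter is bounded on $[0,T]\times\R^3$, since $Z\subset L^\infty$.
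\end{proof}

\subsection{The field of a concentrated beam}

Let $S_0=\{\abs{\xi}\le1\}$ and $S_j=\{2^{j-1}<\abs{\xi}\le2^j\}$ for $j \ge 1$. We use the Besov norms
\[
  \norm{f}_{B^r_{2,q}} = \bigl\Vert \bigl( 2^{jr}\norm{\widehat f}_{L^2(S_j)} \bigr)_{j\ge0} \bigr\Vert_{\ell^q},
\]
so that $B^r_{2,2}=H^r$ with equivalent norms. The Coulomb field of a density $\rho$ is
\[
  \mathcal E[\rho](x) = \nabla\Delta^{-1}\rho(x) = \frac{1}{4\pi}\int \frac{z}{\abs{z}^3}\,\rho(x-z)\,dz .
\]
It belongs to $H^\infty$ if $\rho\in C_c^\infty$. For real $f\in C_c^\infty(\R^3)$ define
\[
  \mathcal B_f = (\partial_2V,-\partial_1V,0), \qquad V=\square^{-1}\bigl[f(x-te)^2\bigr].
\]
When $f_+=f$ and $f_-=0$, the magnetic field of the potential \eqref{LimitPotential} is $\nabla\times\mathbf h+\mathcal B_f$, where $\mathbf h=(h_1,h_2,h_3)$.

\begin{lemma}\label{FieldLemma}
Let $r\ge-1/2$, $1\le q\le\infty$ and $\delta>0$. There is a real $f\in C_c^\infty(\R^3)$, supported in $\abs{x}<\delta$, such that
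\[
  \norm{f}_{L^2}+\norm{\mathcal E[f^2]}_{B^r_{2,q}} \le \delta,
  \qquad
  \norm{\mathcal B_f(t)}_{B^r_{2,q}} \ge 1/\delta \quad \text{for all $t\ge\delta$}.
\]
\end{lemma}

\begin{proof}
Fix a real $g\in C_c^\infty$, supported in $\abs{x}<1$, with $\norm{g}_{L^2}=1$, and put
\begin{equation}\label{gn}
  g_n(x)=N^{3/2}g(Nx), \qquad N=2^n .
\end{equation}
Then $\widehat{g_n^2}(\xi)=\widehat{g^2}(\xi/N)$. This has modulus at least $\cos 1>1/2$ for $\abs{\xi}\le N$. Since $\widehat{g^2}$ is a Schwartz function, we have for every $k \in \N$
\begin{equation}\label{Upper}
  \norm{\widehat{\mathcal E[g_n^2]}}_{L^2(S_j)} \le C_k 2^{j/2}\min(1,2^{k(n-j)}).
\end{equation}
We claim that there is a constant $c>0$ such that, for $n$ large enough depending on $\delta$,
\begin{equation}\label{Lower}
  \norm{\widehat{\mathcal B}_{g_n}(t)}_{L^2(S_j)} \ge c\,2^{j/2}\sqrt n \qquad \text{for $n/2\le j\le n$ and $t\ge\delta$}.
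\end{equation}

Write $\nu=\abs{\xi}$. Then $\abs{\widehat{\mathcal B}_{g_n}(t,\xi)}=\abs{\xi'}\abs{m(t,\xi)}\abs{\widehat{g_n^2}(\xi)}$, where
\[
  m = \int_0^t \frac{\sin((t-s)\nu)}{\nu}e^{-is\xi_3}\,ds
  = \frac{1}{2\nu}\left( \frac{e^{-it\xi_3}-e^{-it\nu}}{\nu-\xi_3} + \frac{e^{-it\xi_3}-e^{it\nu}}{\nu+\xi_3} \right).
\]
Restrict to $\xi_3>0$ and put $w=\nu-\xi_3$, which ranges over $[0,\nu)$. Then
\[
  \abs{m}^2 \ge \frac{\sin^2(tw/2)}{2\nu^2w^2}-\frac{1}{\nu^4},
  \qquad
  w\nu \le \abs{\xi'}^2 \le \nu^2 .
\]
After integration in the azimuthal angle, $d\xi$ becomes $2\pi\nu\,dw\,d\nu$. Hence, for $j \ge 1$,
\begin{align*}
  \int_{S_j}\abs{\xi'}^2\abs{m}^2\,d\xi
  &\ge \int_{2^{j-1}}^{2^j}\left( \pi\int_0^\nu\frac{\sin^2(tw/2)}{w}\,dw-2\pi \right)d\nu
  \\
  &\ge 2^{j-1}\left( \frac\pi2\log(2^{j-1}t)-C \right)
\end{align*}
with an absolute constant $C$. This proves \eqref{Lower}.

Let $\Lambda_n\ge1$ be the $\ell^q$ norm of the finite sequence $(2^{j(r+1/2)})_{n/2\le j\le n}$. Since $2^{j(r+1/2)}$ is non-decreasing in $j$, \eqref{Upper} with $k>r+1/2$ gives $\norm{\mathcal E[g_n^2]}_{B^r_{2,q}}\le C\Lambda_n$. On the other hand, \eqref{Lower} gives $\norm{\mathcal B_{g_n}(t)}_{B^r_{2,q}}\ge c\sqrt n\,\Lambda_n$. For $f=n^{-1/8}\Lambda_n^{-1/2}g_n$ we therefore have
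\[
  \norm{f}_{L^2}\le n^{-1/8}, \qquad
  \norm{\mathcal E[f^2]}_{B^r_{2,q}}\le Cn^{-1/4}, \qquad
  \norm{\mathcal B_f(t)}_{B^r_{2,q}}\ge cn^{1/4},
\]
and it suffices to take $n$ large.
\end{proof}

\section{Ill-posedness of Maxwell-Dirac at charge}\label{AtSection}

We begin with norm inflation, which uses only the results of Section \ref{BeamSection}.

\subsection{Proof of Theorem \ref{Thm2}}

Take $f$ from Lemma \ref{FieldLemma} with $\delta\le T$, and consider the data
\[
  \psi_0^\lambda=e^{i\lambda x_3}f\zeta_+, \qquad \bE_0=\mathcal E[f^2], \qquad \bB_0=0 .
\]
They satisfy \eqref{Constraints}, and the potential data \eqref{PotentialData} lie in $H^\infty$ and do not depend on $\lambda$. As $\bE_0$ is a gradient, $\nabla\times\mathbf h=0$. By Proposition \ref{WKB}, the solution is smooth on $[0,T]\times\R^3$ for large $\lambda$, and $\bB^\lambda(T)\to\mathcal B_f(T)$ in $H^{-1}$. Each dyadic block therefore converges, so
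\[
  \liminf_{\lambda\to\infty}\norm{\bB^\lambda(T)}_{B^r_{2,q}} \ge 1/\delta .
\]

Now let $\lambda=3\cdot2^{k-2}$ with $k \in \N$. The ball $\abs{\xi-\lambda e}<\lambda/3$ lies in $S_k$, and outside it $\abs{\xi}\le4\abs{\xi-\lambda e}$. Applying Cauchy-Schwarz in $j$ to the part outside the ball, we get
\[
  \norm{\psi_0^\lambda}_{B^0_{2,1}} \le \norm{\widehat f}_{L^2} + C\norm{(1+\abs{\eta})\widehat f(\eta)}_{L^2(\abs{\eta}\ge\lambda/3)} \le C\delta+o(1)
\]
as $k\to\infty$. The theorem follows on choosing first $\delta$ small and then $k$ large. \qed

\subsection{Proof of Theorem \ref{Thm1}}

We insert a small beam into a given datum, use Proposition \ref{Stability} to show that the resulting growth of $\bB$ survives all small perturbations in $X_0$, and apply Baire's theorem. Here $\norm{f}_{H^s}=\norm{(1-\Delta)^{s/2}f}_{L^2}$.

\subsubsection{Step 1: A dense set of data}

We show that for any $x_0\in\R^3$, the data with $\psi_0\in C_c^\infty(\R^3\setminus\{x_0\})$ and $\bE_0,\bB_0\in H^\infty$ are dense in $X_0$.

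Separating the frequencies $\abs{\xi}\le1$ and $\abs{\xi}>1$, we have
\begin{equation}\label{Coulomb}
  \norm{\mathcal E[\rho]}_{H^{-1/2}} \le C\left( \norm{\rho}_{L^1}+\norm{\rho}_{H^{-3/2}} \right).
\end{equation}
If $(\psi_0,\bE_0,\bB_0)\in X_0$, then $\rho=\abs{\psi_0}^2=\nabla\cdot\bE_0$ lies in $L^1\cap H^{-3/2}$. So $\bE_0-\mathcal E[\rho]$ and $\bB_0$ are divergence free fields in $H^{-1/2}$, and mollification approximates them by divergence free fields in $H^\infty$. By \eqref{Coulomb}, it remains to approximate $\psi_0$ in $L^2$ by elements of $C_c^\infty(\R^3\setminus\{x_0\})$, in such a way that the densities converge in $H^{-3/2}$.

Let $\psi_k$ equal $\psi_0$ where $\abs{x}+\abs{\psi_0(x)}\le k$, and zero elsewhere. Then $\psi_k\to\psi_0$ in $L^2$, and $\rho-\abs{\psi_k}^2$ decreases to zero almost everywhere. The operator $(1-\Delta)^{-3/4}$ is convolution with a positive integrable kernel $\Gamma$, and $\Gamma*\rho\in L^2$. By dominated convergence, $\Gamma*(\rho-\abs{\psi_k}^2)\to0$ almost everywhere, and then in $L^2$. Finally, each $\psi_k$ is bounded with compact support, so it is a limit in $L^2\cap L^4$ of elements of $C_c^\infty(\R^3\setminus\{x_0\})$. The corresponding densities converge in $L^1\cap L^2$, which is more than enough.

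\subsubsection{Step 2: Reduction by Baire's theorem}

Call $G$ a \emph{test field} for $D$ if it is a smooth $\R^3$-valued function, compactly supported in the interior of $K(D)$, with $\sup_t\norm{G(t)}_{H^{1/2}}\le1$. For $k\in\N$, let $\mathcal O(D,k)$ be the union of all open sets $\mathcal U\subset X_0$ with the following property: there is a test field $G$ for $D$ such that every smooth solution in $K(D)$ with datum in $\mathcal U \cap C^\infty$ satisfies
\begin{equation}\label{Large}
  \iint \bB\cdot G \,dx\,dt > k .
\end{equation}
The set $\mathcal O(D,k)$ is open, and in Step 3 we prove that it is dense. Granting this, let $\mathcal G$ be the intersection of the sets $\mathcal O(D,k)$ over all $k$ and all balls with rational centre and radius. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$ set.

Suppose that $U\in\mathcal G$ has a limit solution over some ball, with $\bB$ the restriction of $\widetilde\bB\in L^1(\R;H^{-1/2})$. Shrinking the ball, we may assume that it is a rational ball $D$. For each $k$, the approximating data eventually lie in a neighbourhood $\mathcal U$ of $U$ as above. Passing to the limit in \eqref{Large}, we get
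\[
  k \le \iint\widetilde\bB\cdot G\,dx\,dt \le \norm{\widetilde\bB}_{L^1(\R;H^{-1/2})}
\]
for every $k$, a contradiction.

\subsubsection{Step 3: Density of $\mathcal O(D,k)$}

By translation we may assume that $D$ is centred at the origin. Let $U=(\psi_0,\bE_0,\bB_0)$ be a datum from Step 1 with $x_0=0$. Choose a ball $D'=\{\abs{x}<R\}\subset D$ on which $\psi_0=0$. For $0<\delta\le R/8$, take $f$ from Lemma \ref{FieldLemma} with $r=-1/2$ and $q=2$, and set
\[
  U^\lambda = \bigl( \psi_0+e^{i\lambda x_3}f\zeta_+,\ \bE_0+\mathcal E[f^2],\ \bB_0 \bigr).
\]
Since $f$ and $\psi_0$ have disjoint supports, $U^\lambda\in X_0$. Also $\norm{U^\lambda-U}_{X_0}\le C\delta$ for all $\lambda$. So it suffices to show that, for every small $\delta$, some $U^\lambda$ belongs to $\mathcal O(D,k)$.

The potential data \eqref{PotentialData} of $U^\lambda$ are smooth and independent of $\lambda$. Multiply them by a function in $C_c^\infty$ equal to one near $\overline{D'}$, and apply Proposition \ref{WKB} with $f_+=f$, $f_-=0$ and $T=R$. For large $\lambda$ this yields a smooth solution $(\psi^\lambda,A^\lambda)$ in $K(D')$ with datum $U^\lambda$. By finite speed of propagation,
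\begin{equation}\label{BLimit}
  \bB^\lambda \to \bB^{\mathrm{hom}}+\mathcal B_f \qquad \text{as $\lambda\to\infty$},
\end{equation}
in the sense of distributions in the interior of $K(D')$. Here $\bB^{\mathrm{hom}}$ is the free wave with data $(\bB_0,-\nabla\times\bE_0)$. It does not depend on $f$, because $\mathcal E[f^2]$ is curl free, and
\[
  \norm{\bB^{\mathrm{hom}}(t)}_{H^{-1/2}} \le C_U := \norm{\bE_0}_{H^{-1/2}}+\norm{\bB_0}_{H^{-1/2}} .
\]

Fix a real $\chi\in C_c^\infty(\{\abs{x}<3R/4\})$ with $\chi=1$ for $\abs{x}\le R/2$, and let $C_\chi$ be its norm as a multiplier on $H^{1/2}$. Fix also a non-zero $\eta\in C_c^\infty((R/8,R/4))$ with $0\le\eta\le1$. Then
\[
  G(t) = \frac{\eta(t)}{C_\chi\norm{\mathcal B_f(t)}_{H^{-1/2}}}\,\chi\,(1-\Delta)^{-1/2}\mathcal B_f(t)
\]
is a test field for $D'$, hence for $D$. For $t\le R/4$, the field $\mathcal B_f(t)$ is supported where $\chi=1$. Consequently,
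\[
  \iint(\bB^{\mathrm{hom}}+\mathcal B_f)\cdot G\,dx\,dt
  \ge \frac{1}{C_\chi}\int\eta(t)\norm{\mathcal B_f(t)}_{H^{-1/2}}\,dt-RC_U
  \ge \frac{c}{\delta}-RC_U,
\]
where $c>0$ is independent of $\delta$. For small $\delta$ this exceeds $k+2$. By \eqref{BLimit} we can then fix $\lambda$ so that $\iint\bB^\lambda\cdot G\,dx\,dt>k+1$.

Now let $(\psi,A)$ be any smooth solution in $K(D)$ whose datum $U'$ satisfies $\gamma:=\norm{U'-U^\lambda}_{X_0}\le1$. Let $h$ be the free wave whose data are given by \eqref{PotentialData} applied to $U'-U^\lambda$. For $0\le t\le R$, the part of $h(t)$ with frequencies $\abs{\xi}>1$ is $O(\gamma)$ in $L^2$. The remaining part is $O(\gamma)$ in $L^\infty$, since $\abs{\xi}^{-1}$ is square integrable on the unit ball. Thus $\norm{h}_{L^2(K(D'))}\le C\gamma$. We apply Proposition \ref{Stability} in $K(D')$ with $(\psi',A')=(\psi^\lambda,A^\lambda)$, and obtain
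\[
  \left\vert \iint(\bB-\bB^\lambda)\cdot G\,dx\,dt \right\vert
  = \left\vert \iint(\bA-\bA^\lambda)\cdot(\nabla\times G)\,dx\,dt \right\vert
  \le C\gamma .
\]
The constant depends on $G$ and on the fixed solution $(\psi^\lambda,A^\lambda)$, but not on $(\psi,A)$. Hence \eqref{Large} holds whenever $\gamma$ is small enough. This shows that $U^\lambda\in\mathcal O(D,k)$ and completes the proof. \qed

\subsection{Proof of Theorem \ref{Thm3}}

We send a concentrated beam, whose charge tends to zero, through a thin tubular beam of fixed charge travelling in the opposite direction. The collision reverses the sign of the second beam.

\subsubsection{Step 1: The data}

Fix real functions $k\in C_c^\infty(\{2<\abs{x'}<3\})$ on $\R^2$ and $l\in C_c^\infty((T/2,T))$, both with unit $L^2$ norm. With $g_n$ and $N=2^n$ as in \eqref{gn}, set
\[
  f_-(x)=\kappa Nk(Nx')l(x_3), \qquad f_+=\kappa_ng_n, \qquad \kappa_n^2=\frac{2\pi^2}{\log N},
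\]
where $\kappa>0$ is a constant. The supports of $f_+$ and $f_-$ are disjoint. Let
\[
  U_n=\bigl(\psi_0^\lambda,\ \mathcal E[f_+^2+f_-^2],\ 0\bigr) \in X_0,
\]
with $\psi_0^\lambda$ as in \eqref{BeamData} and $\lambda=\lambda_n$ to be chosen. Let $U_n'$ be the same datum with $f_+$ replaced by zero, and mark by a prime the functions $h$, $u_-$ and $\Psi^\lambda$ which belong to it.

By \eqref{Upper},
\[
  \norm{U_n-U_n'}_{X_0}\le\kappa_n+C\kappa_n^2\sqrt n\to0.
\]
Further, $\norm{f_-}_{L^2}=\kappa$ and $\abs{\widehat{f_-^2}(\xi)}\le\kappa^2\abs{\widehat{l^2}(\xi_3)}$, so
\[
  \norm{\mathcal E[f_-^2]}_{H^{-1/2}}^2 \le C\kappa^4\int\frac{\abs{\widehat{l^2}(\xi_3)}^2}{\abs{\xi}^2(1+\abs{\xi})}\,d\xi \le C_T\kappa^4 .
\]
We can therefore fix $\kappa$ so that both data have norm less than $\varepsilon$ for all large $n$, whatever the value of $\lambda$.

\subsubsection{Step 2: The phase shift}

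By \eqref{Amplitude}, $u_-(T,x-Te)=e^{-i\Theta(x)}u_-'(T,x-Te)$, where
\[
  \Theta(x)=\int_0^T(H+2V_+)(t,x-te)\,dt
\]
and $H=h_3-h_3'$ is the free wave with data $(0,-e\cdot\mathcal E[f_+^2])$. We claim that $\Theta\to\pi$ uniformly on $\supp f_-$ as $n \to \infty$.

The proof uses the formulas
\begin{align}
  \label{HFormula}
  H(t,x) &= -\frac{t}{4\pi}\int_{\abs{z}>t}\frac{z_3}{\abs{z}^3}\,f_+(x-z)^2\,dz,
  \\
  \label{VFormula}
  V_+(t,x) &= \frac{1}{4\pi}\int_{\abs{z}<t}\frac{f_+(x-z)^2}{t-z_3}\,dz .
\end{align}
For \eqref{HFormula}, recall that $H(t,x)$ is $t$ times the mean of $\partial_tH(0,\cdot)$ over the sphere of radius $t$ about $x$, and apply Newton's theorem on the field of a uniformly charged sphere. Formula \eqref{VFormula} is the Li\'enard-Wiechert potential. To derive it, write \eqref{Kirchhoff} with integration variable $v$ and substitute $z=v+(t-\abs{v})e$. This preserves $v'$. For $v'\neq0$ it is increasing in $v_3$ and fixes the points with $\abs{v}=t$, so up to null sets it is a bijection of the ball of radius $t$. Its Jacobian is $1-v_3/\abs{v}=(t-z_3)/\abs{v}$, which gives \eqref{VFormula}.

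Let $x\in\supp f_-$, $y\in\supp f_+$ and $w=x-y$. For large $n$,
\[
  1\le N\abs{w'}\le4, \qquad T/3\le w_3\le4T/3 .
\]
When \eqref{HFormula} and \eqref{VFormula} are evaluated at $(t,x-te)$, the point $y$ corresponds to $z=w-te$. If $\abs{z}>t$, then $\abs{z}\ge\abs{w}/2\ge T/6$. Hence $\abs{H(t,x-te)}\le C\kappa_n^2/T$, and $H$ contributes $o(1)$ to $\Theta$.

The condition $\abs{z}<t$ means that $t>t_0:=\abs{w}^2/(2w_3)$, and $t_0<T$ for large $n$. Since $t-z_3=2t-w_3$ and $2t_0-w_3=\abs{w'}^2/w_3$, we obtain
\begin{align*}
  2\int_0^TV_+(t,x-te)\,dt
  &= \frac{1}{4\pi}\int f_+(y)^2\log\frac{(2T-w_3)w_3}{\abs{w'}^2}\,dy
  \\
  &= \kappa_n^2\left(\frac{\log N}{2\pi}+O(1)\right) = \pi+o(1),
\end{align*}
uniformly in $x \in \supp f_-$. This proves the claim.

\subsubsection{Step 3: Conclusion}

As $\zeta_+$ and $\zeta_-$ are orthogonal, we have for every $\lambda$
\[
  \norm{\Psi^\lambda(T)-(\Psi^\lambda)'(T)}_{L^2} \ge \norm{(e^{-i\Theta}-1)f_-}_{L^2} = 2\kappa+o(1).
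\]
By Proposition \ref{WKB}, we can choose $\lambda_n$ so large that both exact solutions are smooth on $[0,T]\times\R^3$, with spinors within $1/n$ of these approximations in $L^2$. Then $\liminf\norm{\psi_n(T)-\psi_n'(T)}_{L^2}\ge2\kappa$. If $a_\mu=b_\mu=0$, the same proof applies with $H=0$. \qed

\section{Non-existence for all data below charge}\label{BelowSection}

Here we prove Theorem \ref{Thm4}. Let $d\ge1$ and assume, after a translation, that $D=\{\abs{x}<R\}$. Fix $0<r<R$, and choose $\tau>0$ with $r+4\tau<R$. For any smooth solution in $K(D)$ and $0\le t\le2\tau$, \eqref{Charge} gives
\[
  \frac{d}{dt}\int_{\abs{x}\le r+t}\rho\,dx = \int_{\abs{x}=r+t}\Bigl(\rho-\frac{x}{\abs{x}}\cdot\bJ\Bigr)\,dS \ge 0 .
\]
Choose a smooth $\theta\ge0$, compactly supported in the interior of $K(D)$, which equals one on the set $\{\tau\le t\le2\tau,\ \abs{x}\le r+t\}$. Since $\square A_0=-\rho$,
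\begin{equation}\label{ChargeBound}
  \tau\int_{\abs{x}\le r}\abs{\psi(0,x)}^2\,dx \le \iint\theta\rho\,dx\,dt = -\iint A_0\,\square\theta\,dx\,dt .
\end{equation}
If the Gauss law holds, the right side also equals $-\iint\bE\cdot\nabla\theta\,dx\,dt$. For $d=1$, \eqref{ChargeBound} passes to the charge solutions of \cite{ST1}, since they are limits of smooth solutions.

Apply \eqref{ChargeBound} to $(\psi_n,A_n)$. Suppose that $A_{0,n}$ converges in the sense of distributions, or that the Gauss law holds and $\bE_n$ converges. Then the right side is bounded in $n$, so $\psi_n(0,\cdot)$ is bounded in $L^2(\{\abs{x}<r\})$. Its distributional limit $\psi_0$ must belong to the same space. Since $r<R$ was arbitrary, $\psi_0\in L^2_{\mathrm{loc}}(D)$, contrary to the hypothesis. \qed

\end{document}
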